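\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Explicit models of involution surface bundles]{Explicit models of involution surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kresch and Tschinkel on good models of
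involution surface bundles over surfaces, including the local forms of the models.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
In this paper we give an elementary construction of good models for fibrations in
\emph{involution surfaces}, that is, in forms of $\PP^1\times\PP^1$.
Quadric surface bundles with at worst nodal fibers were described by
Auel, Parimala, and Suresh \cite{APS}.
The existence of good models of arbitrary involution surface bundles over
surfaces is the main theorem of Kresch and Tschinkel \cite{KT}.

The proof in \cite{KT} starts from a conic bundle over a double cover of the base.
It restricts scalars along an \'etale cover of root stacks, performs up to two rounds of
blow-up, contraction, and descent, using the machinery of \cite{KTsurf}, and then
extends the result over the crossing points of the degeneracy divisor.
Flatness of the extension is checked on two lists of twenty quadrics.
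The models have been applied to Brauer groups in \cite{KTbr}, and the method has been
adapted to quadric bundles over bases of higher dimension in \cite{levchenko}.
We know of no other proof.

We keep the conic bundle as the starting point and replace the subsequent steps:
\begin{itemize}
\item The model is defined at once over the whole base, by a formula for its
linear forms (Definition \ref{defn.model}).
No stacks or contractions occur.
\item Near a general point of the branch divisor, the model is a quadric bundle or the
blow-up of one along a family of lines (Proposition \ref{prop.generic}).
\item Flatness at the crossing points on the branch divisor comes from one
unitriangular matrix (Proposition \ref{prop.flat}).
The equations of the model in $\PP^8$ are not needed.
\end{itemize}

Throughout, $k$ is an algebraically closed field of characteristic different from $2$.
The terminology is that of \cite{KT}.

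\begin{defi}
\label{defn.mild}
An \emph{involution surface bundle} over a smooth variety is a flat projective
morphism that is smooth over a dense open set and whose smooth fibers are involution surfaces.
It is \emph{mildly degenerating} if each singular geometric fiber has one of four types:
\begin{itemize}
\item (Type I) a quadric cone with an $\mathsf A_1$-singularity;
\item (Type II) the product of two reduced singular conics;
\item (Type III) two copies of $\F_2$, glued so that the $(-2)$-curve of either copy is
identified with a fiber of the other;
\item (Type IV) the product of a reduced singular conic and $\PP^1$.
\end{itemize}
\end{defi}

\begin{theo}[{\cite[Thm.\ 2]{KT}}]
\label{thm.main}
Let $\pi\colon X\to S$ be a morphism of projective varieties over $k$, where $S$ is a
smooth surface and the generic fiber is an involution surface.
There are a smooth projective surface $\widetilde S$ and a commutative diagram
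\[
\xymatrix{
\widetilde{X} \ar@{-->}[r]^{\varrho_X} \ar[d]_{\tilde\pi} & X \ar[d]^{\pi} \\
\widetilde{S} \ar[r]^{\varrho_S} & S
}
\]
with the following properties:
\begin{itemize}
\item $\varrho_S$ is a birational morphism, and $\varrho_X$ is a birational map
inducing an isomorphism of generic fibers;
\item $\tilde\pi$ is flat and projective, and its singular fibers lie exactly over a
simple normal crossing divisor $D$;
\item over $\widetilde S\smallsetminus D^{\mathrm{sing}}$, the morphism $\tilde\pi$ is a
mildly degenerating involution surface bundle.
\end{itemize}
\end{theo}

The model is constructed in Section \ref{sec:construction} and examined in
codimension $1$ and $2$ in Sections \ref{sec:generic} and \ref{sec:codim2}.
In Section \ref{sec:models} we prove Theorem \ref{thm.main} in the sharper form
\cite[Thm.\ 10]{KT}, which also prescribes the singularities of $\widetilde X$ and
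the local forms over $D^{\mathrm{sing}}$ (Theorem \ref{thm.mainst}).
The passage in the opposite direction, from involution surface bundles back to conic bundles
\cite[Thms.\ 6 and 13]{KT}, is not needed and is not treated here.

The list of local forms, and the idea of taking a closure in a $\PP^8$-bundle, come from \cite{KT}.
On the generic fiber we use the twisted Segre embedding; see, e.g., \cite[\S 2.5]{krashen}.
The quadric cone is familiar as a degenerate restriction of scalars of $\PP^1$
from the local models of \cite{DP} and \cite{PR}, and our flatness proof is a
leading-monomial argument of the usual kind.
The preparation of the conic bundle goes back to Sarkisov \cite{sarkisov};
we include a proof of what we need.
Apart from the description of involution surfaces over a field, recalled below,
we use only standard facts about birational morphisms of surfaces.

\section{Construction}
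\label{sec:construction}
Let $K$ be a field of characteristic different from $2$.
Every involution surface over $K$ is a restriction of scalars
\[ Y=R_{L/K}(C_L), \]
where $L$ is an \'etale $K$-algebra of degree $2$ and $C_L$ is a smooth conic over $L$
\cite[Exa.\ 3.3]{AB}.
Denoting conjugation by a bar, we have $Y_L=C_L\times_L\overline{C}_L$.
Let $z_0,z_1,z_2$ be coordinates on the plane of $C_L$.
The products $z_i\bar z_j$ define the Segre embedding of $Y_L$, which descends to an
embedding $Y\subset \PP^8_K$.
Its hyperplane bundle $H$ is geometrically $\cO_{\PP^1\times\PP^1}(2,2)$, so
\begin{equation}
\label{eqn.hilbert}
\dim_K H^0(Y,H^n)=(2n+1)^2\qquad (n\ge 0).
\end{equation}

Now let $K=k(S)$ for a smooth variety $S$, and let $\psi\colon T\to S$ be finite and flat
of degree $2$, with generic fiber $\Spec(L)$.
Suppose that $C_L$ extends to a \emph{conic bundle} over $T$, by which we mean a flat family of
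conics $C\subset\Proj(\Sym V)$, with $V$ a vector bundle of rank $3$.
Since $\psi$ is finite, $S$ is covered by affine open sets $\Spec(\Lambda)$ over which
\begin{itemize}
\item $T=\Spec(\Lambda[s]/(s^2-x))$, with $0\ne x\in\Lambda$ and $\bar s=-s$;
\item $V$ has a basis $z_0,z_1,z_2$;
\item $C$ is defined by a form $\Phi=\sum_{i,j}(\phi_{ij}+s\phi'_{ij})z_iz_j$,
where $\phi$ and $\phi'$ are symmetric matrices over $\Lambda$.
\end{itemize}
We define a symmetric matrix $p$ and a skew-symmetric matrix $q$, with entries in $H^0(Y,H)$,
and a further element $h\in H^0(Y,H)$ by
\begin{equation}
\label{eqn.pqh}
z_i\bar z_j=p_{ij}+sq_{ij},\qquad\qquad h=\frac1x\sum_{i,j}\phi_{ij}p_{ij}.
\end{equation}
The $p_{ij}$ and $q_{ij}$ span $H^0(Y,H)$ over $K$. We put
\[ E:=\Lambda\langle p_{ij},\,q_{ij},\,h\rangle\subset H^0(Y,H). \]

\begin{lemm}
\label{lem.independent}
The module $E$ does not depend on the choice of $s$, of the basis of $V$, or of the equation $\Phi$.
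\end{lemm}

\begin{proof}
Each choice can be reversed, so it is enough to see that the new generators lie in the old module.
Let $N$ be the $\Lambda$-span of the $p_{ij}$ and $q_{ij}$.
The element $s$ is unique up to $\Lambda^\times$, and changing it only rescales $q$ and $h$ by units.
Multiplying $\Phi$ by $\lambda_0+s\lambda_1$ replaces $h$ by an element of $\lambda_0h+N$.
For a new basis $\tilde z=(\gamma_0+s\gamma_1)z$, with $\gamma_0$, $\gamma_1$ matrices over $\Lambda$,
\[ \tilde p+s\tilde q=(\gamma_0+s\gamma_1)(p+sq)(\gamma_0-s\gamma_1)^t. \]
Thus $\tilde p$ and $\tilde q$ have entries in $N$, and $\tilde p\equiv\gamma_0p\gamma_0^t$ modulo $xN$.
Also $\phi\equiv\gamma_0^t\tilde\phi\gamma_0$ modulo $x$.
Hence $\tr(\tilde\phi\tilde p)\equiv\tr(\phi p)$ modulo $xN$, that is, $\tilde h\in h+N$.
\end{proof}

The modules $E$ therefore define a coherent subsheaf $\cE$ of the constant sheaf $H^0(Y,H)$ on $S$.
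Let $\cE^n$ be the image of $\Sym^n\cE$ in $H^0(Y,H^n)$.

\begin{defi}
\label{defn.model}
The \emph{model} attached to $C\to T\to S$ is
\[ \cX(C):=\Proj\Big(\bigoplus_{n\ge 0}\cE^n\Big). \]
\end{defi}

Over $\Spec(\Lambda)$ this is the closure of $Y$ in projective space, with any
set of generators of $E$ as coordinates.
So $\cX(C)$ is integral and projective over $S$, with generic fiber $Y$.
Its formation commutes with flat base change between smooth varieties, since such a base change
preserves the formulas \eqref{eqn.pqh} and the injectivity of $\cE^n\to H^0(Y,H^n)$.
In particular, $\cX(C)$ may be computed \'etale locally on $S$.

If $T=S\sqcup S$ and $C=C'\sqcup C''$, we take $s=(1,-1)$ and $x=1$.
Then $E$ is spanned by the Segre coordinates $z'_iz''_j$.
As $C'\times_SC''$ is flat over $S$, it is the closure of its generic fiber, and
\begin{equation}
\label{eqn.split}
\cX(C'\sqcup C'')=C'\times_SC''.
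\end{equation}

\section{Generic degenerations}
\label{sec:generic}
In this section $S=\Spec(k[x])$.
Let $C_f$ denote the conic bundle $z_0z_2=fz_1^2$, over $S$ or over its double cover $\Spec(k[s])$, where $s^2=x$.
We consider four cases:
\[
\begin{array}{c|cccc}
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
T&\Spec(k[s])&S\sqcup S&\Spec(k[s])&S\sqcup S\\
C&C_1&C_x\sqcup C_x&C_s&C_x\sqcup C_1
\end{array}
\]

\begin{prop}
\label{prop.generic}
In each case $\cX(C)$ is a mildly degenerating involution surface bundle.
Its only singular fiber lies over $x=0$ and has the indicated type.
The total space is smooth, except that in Type II it has an ordinary double point
at the common point of the four components of this fiber.
\end{prop}

\begin{proof}
Flatness holds because $\cX(C)$ is integral and dominates a smooth curve.

In cases II and IV the fibers are given by \eqref{eqn.split}.
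The total spaces of the two factors are smooth, so the product is smooth wherever one of the factors is smooth over $S$.
This leaves the pair of nodes in case II, where the chart $z'_1=z''_1=1$ is the
hypersurface $z'_0z'_2=z''_0z''_2$ in $\A^4$.

In cases I and III we have $C=C_f$ with $f=1$ or $f=s$, and we parametrize $C_L$ by
$z=(u^2,uv,fv^2)$.
Put $w_0=u\bar u$, $w_1=v\bar v$, and $w_2+sw_3=u\bar v$.
This identifies $Y$ with the generic fiber of the smooth threefold
\[ Q:\quad w_0w_1=w_2^2-xw_3^2\qquad\text{in}\qquad S\times\PP^3. \]
The only singular fiber of $Q$ is the cone $Q_0$ over $x=0$.
We have
\begin{align*}
z_0\bar z_0&=w_0^2, & z_0\bar z_1&=w_0(w_2+sw_3),\\
z_1\bar z_1&=w_0w_1, & z_1\bar z_2&=\bar fw_1(w_2+sw_3),\\
z_2\bar z_2&=f\bar fw_1^2, & z_0\bar z_2&=\bar f(w_0w_1+2xw_3^2+2sw_2w_3).
\end{align*}

If $f=1$, then $h=(p_{02}-p_{11})/x=2w_3^2$, and $E$ consists of all quadratic forms on $Q$.
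Thus $\cX(C)=Q$, which has a Type I fiber.

If $f=s$, then $h=p_{02}/x=-2w_2w_3$, and
\begin{align*}
E&=\langle w_0^2,\,w_0w_1,\,w_0w_2,\,w_0w_3,\,w_1w_2,\,w_2w_3,\,xw_1^2,\,xw_1w_3,\,xw_3^2\rangle\\
&=\langle w_0,w_1,w_2,w_3\rangle\cdot\langle w_0,w_2,xw_1,xw_3\rangle.
\end{align*}
The first factor embeds $Q$. The second generates $\cI_\Gamma(1)$, where
$\Gamma\subset Q_0$ is the line $x=w_0=w_2=0$.
So $\cX(C)$ is the blow-up of $Q$ along $\Gamma$, and is smooth.

Since $Q_0$ is smooth at the generic point of $\Gamma$, the special fiber is the reduced divisor
$F_1+F_2$, with $F_1$ the proper transform of $Q_0$ and $F_2\to\Gamma$ the exceptional $\PP^1$-bundle.
The surface $F_1$ is the blow-up of the cone along a ruling, which is its minimal resolution $\F_2$.
The scheme $F_1\cap F_2$ is the pre-image of $\Gamma$ in $F_1$. It is the reduced union of the
$(-2)$-curve $\Sigma_1$ and a fiber $\Sigma_2$.

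By Lemma \ref{lem.independent}, exchanging $z_0$ and $z_2$ induces an involution of $\cX(C)$ over $S$.
It inverts the function $p_{22}/p_{00}=-xw_1^2/w_0^2$, which vanishes along $F_1$,
so it exchanges $F_1$ and $F_2$.
Hence $F_2\cong\F_2$, and on $F_2$ as well, $\Sigma_1\cup\Sigma_2$ consists of the $(-2)$-curve and a fiber.
Now $\Sigma_1$ is the fiber of $F_2\to\Gamma$ over the vertex of $Q_0$, so the
$(-2)$-curve of $F_2$ is $\Sigma_2$.
This is Type III.
\end{proof}

\section{Codimension 2 phenomena}
\label{sec:codim2}
We write $C(f,g)$ for the conic bundle
\[ z_2^2=fz_0^2+gz_1^2. \]
The following result accounts for all crossing points on the branch divisor.
The notation is that of Section \ref{sec:construction}, with $S=\Spec(\Lambda)$.

\begin{prop}
\label{prop.flat}
Let $C=C(c+s,g)$ with $c,g\in\Lambda$, and assume that $C_L$ is smooth.
Then $E^n$ is a free $\Lambda$-module for every $n$.
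In particular, $\cX(C)$ is flat over $S$.
\end{prop}

\begin{proof}
The open subset $p_{11}\ne0$ of $Y$ is the restriction of scalars of the affine conic $z_1\ne 0$.
We put $z_0/z_1=a+s\tau$ and $z_2/z_1=b+sd$.
Comparing coefficients of $s$ and $1$ in the equation of the conic, and substituting the first
relation into the second, we obtain
\begin{equation}
\label{eqn.chart}
\begin{split}
a^2&=2bd-2ca\tau-x\tau^2,\\
b^2&=2cbd+2(x-c^2)a\tau-xd^2+g.
\end{split}
\end{equation}
Let $A$ be the quotient of $\Lambda[a,b,d,\tau]$ by these relations, so that the open subset is
$\Spec(A\otimes_\Lambda K)$.
The right-hand sides have degree at most $1$ in $(a,b)$, and the leading terms $a^2$, $b^2$ are coprime.
So $A$ is free over $\Lambda[d,\tau]$ with basis $1,a,b,ab$, and free over $\Lambda$ on the monomials
\begin{equation}
\label{eqn.monomials}
a^\epsilon b^\delta d^j\tau^i\qquad(\epsilon,\delta\in\{0,1\},\ \ i,j\ge0).
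\end{equation}

Division by $p_{11}^n$ embeds $H^0(Y,H^n)$ in $A\otimes_\Lambda K$.
The generator $p_{22}=xh+cp_{00}+gp_{11}$ of $E$ is redundant, and by \eqref{eqn.chart} the other nine become
\begin{equation}
\label{eqn.nine}
\begin{aligned}
p_{11}&=1, &\qquad p_{20}&=ab-xd\tau,\\
p_{01}&=a, & q_{20}&=ad-b\tau,\\
p_{21}&=b, & \tfrac12p_{00}&=bd-(ca+x\tau)\tau,\\
q_{21}&=d, & -\tfrac12h&=d^2-(a+c\tau)\tau,\\
q_{01}&=\tau.
\end{aligned}
\end{equation}
In particular $E^n\subset A$.
The generators other than $\tau$ are congruent modulo $\tau$ to
\begin{equation}
\label{eqn.leading}
1,\ a,\ b,\ d,\ ab,\ ad,\ bd,\ d^2.
\end{equation}

Let $M$ be the set of monomials \eqref{eqn.monomials} with $\epsilon+\delta+j+2i\le 2n$.
Counting separately for the four values of $(\epsilon,\delta)$ gives
\[ |M|=(n+1)^2+2n(n+1)+n^2=(2n+1)^2. \]
Each $\mu\in M$ is the product of some power $\tau^i$ and $n-i$ terms of \eqref{eqn.leading}.
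Replacing each factor by the corresponding generator in \eqref{eqn.nine} gives an element $m_\mu\in E^n$ with
\[ m_\mu\equiv\mu \pmod{\tau^{i+1}A}. \]
The ideal $\tau^{i+1}A$ is spanned by the basis monomials whose exponent of $\tau$ exceeds $i$.
If we order $M$ by the exponent of $\tau$, then the square matrix over $\Lambda$ which records the coefficient of
$\mu'$ in $m_\mu$, for $\mu,\mu'\in M$, is therefore unitriangular.

It follows that the $m_\mu$ are linearly independent over $K$, and that a $K$-linear combination of them
lies in $A$ only if its coefficients lie in $\Lambda$.
By \eqref{eqn.hilbert} they form a basis of $H^0(Y,H^n)$.
Since $E^n\subset A$, they form a $\Lambda$-basis of $E^n$.
\end{proof}

For the rest of this section $S=\Spec(k[x,y])$.
We define six models and check that they are the ones bearing the same names in \cite[\S 3]{KT}.
The check serves only to match the statements; the proof of Theorem \ref{thm.main} does not depend on it.

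\subsection{I meets II}
\label{ss.ImeetsII}
Let $T=\Spec(k[s,y])$ with $s^2=x$, and put
\[ X_{\mathrm{I,II}}:=\cX(C(1,y)). \]
Over an \'etale neighborhood of the origin of $S$, the function $1+s$ is the square of a unit, so
$C(1,y)\cong C(1+s,y)$.
By Proposition \ref{prop.flat}, $X_{\mathrm{I,II}}$ is flat near the origin.

In \cite[\S 3.1]{KT} the conic is written as $z_0z_2=yz_1^2$, and the model is the closure of $Y$ under
nine explicit forms $x_0,\dots,x_8$ in $u,v,u',v'$, with $t^2=y$.
Substituting $z=(tu^2,uv,tv^2)$ and $\bar z=(tu'^2,u'v',tv'^2)$ into \eqref{eqn.pqh}, we find that these forms are
\[ x\cdot(p_{11},\,2q_{01},\,2q_{12},\,2p_{01},\,2p_{12},\,2h,\,2q_{02},\,p_{00},\,p_{22}). \]
They generate $xE$, because $p_{02}=xh+yp_{11}$. So the two models agree.

\subsection{III meets II}
\label{ss.IIImeetsII}
With the same $T$, we put
\[ X_{\mathrm{III,II}}:=\cX(C(s,y)). \]
This is flat, by Proposition \ref{prop.flat} with $c=0$.
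For the comparison we take $r^2=s$ and $t^2=y$, and substitute
\[
z=\Big(\frac{2uv}{r},\,\frac{u^2-v^2}{t},\,u^2+v^2\Big),\qquad
\bar z=\Big({-\frac{2u'v'}{r}},\,\frac{u'^2+v'^2}{t},\,u'^2-v'^2\Big).
\]
The nine forms that define the model of \cite[\S 3.3]{KT} are then
\[ xy\cdot(\tfrac12h,\,q_{01},\,q_{02},\,q_{21},\,-\tfrac14p_{00},\,-p_{01},\,-p_{02},\,-p_{11},\,p_{12}). \]
They generate $xyE$, so again the two models agree.

\subsection{Crossings away from the branch divisor}
\label{ss.unramified}
For $T=S\sqcup S$, formula \eqref{eqn.split} gives the flat families
\begin{align*}
X_{\mathrm{II,II}}&:=C(x,y)\times_SC(x,y), & X_{\mathrm{IV,II}}&:=C(x,y)\times_SC(1,y),\\
X'_{\mathrm{IV,IV}}&:=C(x,y)\times_SC(1,1), & X''_{\mathrm{IV,IV}}&:=C(x,1)\times_SC(1,y).
\end{align*}
These are the definitions in \cite[\S\S 3.2, 3.4, 3.5]{KT}.

\begin{rema}
By \eqref{eqn.nine}, $\Spec(A)$ is the chart $p_{11}\ne0$ of $\cX(C)$.
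When $g=y$, the second relation in \eqref{eqn.chart} eliminates $y$ and leaves the hypersurface
\[ a^2+2ca\tau+x\tau^2=2bd \]
in $\A^5$.
Near $x=0$ this displays the singularities found in \cite{KT}: a curve of ordinary double points
for $c=1$, and a $\mathsf D_\infty$-singularity for $c=0$.
\end{rema}

\section{Existence of good models}
\label{sec:models}
The next definition combines \cite[Defns.\ 5 and 9]{KT}.

\begin{defi}
\label{defn.simple}
An involution surface bundle over a smooth surface $S$ is \emph{simple} if its singular fibers lie exactly over a
simple normal crossing divisor $D=D_1\cup D_2\cup D_3\cup D_4$, and the following hold.
\begin{itemize}
\item Over $S\smallsetminus D^{\mathrm{sing}}$, the fibers over $D_1,\dots,D_4$ have Types I, \dots, IV, respectively.
The total space there is smooth, except for ordinary double points along the section over $D_2$
in which all components of the fibers meet.
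\item The divisors $D_1$ and $D_3$ are smooth, and $D_1$, $D_3$, $D_4$ are pairwise disjoint.
\item Over the henselization at any point of $D^{\mathrm{sing}}$, the bundle is isomorphic to one of the six models of
\S\S \ref{ss.ImeetsII}--\ref{ss.unramified}, henselized at the origin of the base.
\end{itemize}
\end{defi}

Call a conic bundle over a smooth surface \emph{regular} if, \'etale locally at each closed point, it has the form
$C(f,g)$ with $f\in\{1,\xi\}$ and $g\in\{1,\eta\}$, for some local coordinates $\xi,\eta$.
Units are \'etale locally squares, so we may then take for $\xi,\eta$ any local coordinates such that
the discriminant curve is contained in $\{\xi\eta=0\}$.

\begin{lemm}[cf.\ \cite{sarkisov}]
\label{lem.conic}
\begin{itemize}
\item[(i)] A smooth conic over the function field of a surface extends to a regular conic bundle over some
smooth projective model of this field.
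\item[(ii)] Let $\rho\colon T\to T_0$ be a birational morphism of smooth projective surfaces.
The generic fiber of a regular conic bundle over $T_0$ with discriminant curve $\Delta_0$ extends to a regular conic bundle
over $T$ with discriminant curve contained in $\rho^{-1}(\Delta_0)$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Write the conic as $\sum_i\alpha_iz_i^2=0$, and choose a smooth projective model on which the zeros and poles of
$\alpha_0,\alpha_1,\alpha_2$ together form a simple normal crossing divisor.
Let $\Theta_i$ be the union of the curves along which the order of $\alpha_i$ differs in parity from the other two orders.
The $\Theta_i$ have no common components.
If two components of one $\Theta_i$ meet, we blow up the point of intersection.
The three orders along the exceptional curve have equal parity, so this curve belongs to no $\Theta_j$.
Thus we may assume that each $\Theta_i$ is smooth.

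Along any curve at least two of the orders have equal parity, so there are divisors $P,P_0,P_1,P_2$ with
$\Theta_i=\operatorname{div}(\alpha_i)+P+2P_i$.
Rescaling $z_i$ by local equations of $P_i$, and the form by local equations of $P$, gives a
diagonal conic bundle whose coefficients are local equations of the $\Theta_i$.
This is regular.

(ii) We may assume that $\rho$ is the blow-up of a point $o$.
If $o\notin\Delta_0$, we pull back.
Otherwise, choose a local section $z$ of $V$ that defines a line contained in the fiber over $o$, and
let $e$ be a local equation of the exceptional curve.
We enlarge $\rho^*V$ by adjoining $z'=z/e$, and divide the equation of the conic by $e$.
The result depends only on the line, and can be computed \'etale locally.
With $\xi=e\xi'$ and $\eta=e\eta'$, the two possible local forms change as follows:
\begin{align*}
z_0z_2=\xi z_1^2\quad&\text{becomes}\quad z'z_2=\xi'z_1^2 &&(z=z_0),\\
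z_2^2=\xi z_0^2+\eta z_1^2\quad&\text{becomes}\quad ez'^2=\xi'z_0^2+\eta'z_1^2 &&(z=z_2).
\end{align*}
Both results are regular, since the curves $\xi'=0$ and $\eta'=0$ are disjoint and transverse to the exceptional curve.
\end{proof}

\begin{theo}[{\cite[Thm.\ 10]{KT}}]
\label{thm.mainst}
Under the hypotheses of Theorem \ref{thm.main}, there is a diagram as in that theorem in which
$\tilde\pi$ is a simple involution surface bundle.
\end{theo}

\begin{proof}
Write the generic fiber as $Y=R_{L/K}(C_L)$, with $K=k(S)$.
By Lemma \ref{lem.conic}(i), applied to each factor of $L$, the conic $C_L$ extends to a regular conic bundle over a
smooth projective model $T_0$ of $L$, possibly disconnected. Let $\Delta_0$ be its discriminant curve.

The morphism $\Spec(L)\to T_0$ defines a rational map $S\dashrightarrow\Sym^2(T_0)$, which we resolve by blow-ups
$\widetilde S\to S$.
Let $\psi\colon T\to\widetilde S$ be the normalization in $L$.
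The composite $T\to\Sym^2(T_0)$ lifts generically through the finite morphism $T_0\times T_0\to\Sym^2(T_0)$, and
hence lifts everywhere, as $T$ is normal.
Projecting to the first factor gives a birational morphism $\rho\colon T\to T_0$.

All of this persists under further blow-ups of $\widetilde S$.
Let $G$ be the union of the branch divisor of $\psi$ and $\psi(\rho^{-1}(\Delta_0))$.
After a blow-up, the new $G$ lies in the pre-image of the old one.
So we may assume that $G$ is contained in a simple normal crossing divisor.
We then blow up the nodes of the branch divisor.
The exceptional curves are not branched, so the branch divisor becomes smooth, and $T$ is smooth.

Lemma \ref{lem.conic}(ii) now extends $C_L$ to a regular conic bundle $C\to T$, with discriminant curve
$\Delta\subset\rho^{-1}(\Delta_0)$.
The union $D$ of the branch divisor and $\psi(\Delta)$ is a simple normal crossing divisor.
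We set
\[ \widetilde X:=\cX(C). \]
This is projective over $\widetilde S$ with generic fiber $Y$, which provides $\varrho_X$.

It remains to identify $\widetilde X$ near a closed point $o\in\widetilde S$.
Choose local coordinates $x,y$ at $o$ with $D\subset\{xy=0\}$.
Since $\psi$ is finite, the local forms of $C$ at the points over $o$ are attained over an
\'etale neighborhood of $o$, to which we pass.

If $o$ is not on the branch divisor, then $T$ splits.
On each sheet, $C$ is $C(f,g)$ with $f\in\{1,x\}$ and $g\in\{1,y\}$.
Up to exchanging the sheets or the coordinates, the pair of discriminants $fg$, and the resulting model, are as follows:
\[
\begin{array}{c|c|c|c|c|c|c}
(1,1)&(x,x)&(x,1)&(xy,xy)&(xy,y)&(xy,1)&(x,y)\\ \hline
\text{smooth}&\mathrm{II}&\mathrm{IV}&X_{\mathrm{II,II}}&X_{\mathrm{IV,II}}&X'_{\mathrm{IV,IV}}&X''_{\mathrm{IV,IV}}
\end{array}
\]
If $o$ is on the branch divisor, we may assume that $T$ is given by $s^2=x$.
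Then $s,y$ are coordinates on $T$ and $\Delta\subset\{sy=0\}$, so the possibilities for $C$ are
\[
\begin{array}{c|c|c|c}
C(1,1)&C(s,1)&C(1,y)&C(s,y)\\ \hline
\mathrm{I}&\mathrm{III}&X_{\mathrm{I,II}}&X_{\mathrm{III,II}}
\end{array}
\]
Here I, \dots, IV stand for the pull-backs of the models of Proposition \ref{prop.generic} along the smooth map $x$ to $\A^1$;
note that $C(f,1)\cong C_f$.

Every model in the two tables is flat near $o$, so $\tilde\pi$ is flat.
The models I, \dots, IV occur exactly at the smooth points of $D$, and the six crossing models exactly at $D^{\mathrm{sing}}$.
Hence the singular fibers lie exactly over $D$.
The type is locally constant on $D\smallsetminus D^{\mathrm{sing}}$, which defines $D_1,\dots,D_4$, and
Proposition \ref{prop.generic} gives the first condition of Definition \ref{defn.simple}.
The union $D_1\cup D_3$ is the branch divisor, which is smooth.
By the second table, $C$ degenerates on both sheets over any other component of $D$ that meets the branch divisor,
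so such a component belongs to $D_2$.
This gives the second condition, and the third is read off from the tables.
\end{proof}

Theorem \ref{thm.main} is contained in Theorem \ref{thm.mainst}.

\begin{thebibliography}{99}

\bibitem{AB}
A. Auel and M. Bernardara,
\emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields},
Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 1--64.

\bibitem{APS}
A. Auel, R. Parimala, and V. Suresh,
\emph{Quadric surface bundles over surfaces},
Doc. Math., Extra Vol. Merkurjev (2015), 31--70.

\bibitem{DP}
P. Deligne and G. Pappas,
\emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant},
Compositio Math. \textbf{90} (1994), 59--79.

\bibitem{krashen}
D. Krashen,
\emph{Corestrictions of algebras and splitting fields},
arXiv:0704.3443.

\bibitem{KTsurf}
A. Kresch and Yu. Tschinkel,
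\emph{Models of Brauer-Severi surface bundles},
arXiv:1708.06277.

\bibitem{KT}
A. Kresch and Yu. Tschinkel,
\emph{Involution surface bundles over surfaces},
arXiv:1807.01592. Numbering refers to the version of July 2018.

\bibitem{KTbr}
A. Kresch and Yu. Tschinkel,
\emph{Brauer groups of involution surface bundles},
arXiv:1809.05458.

\bibitem{levchenko}
D. Levchenko,
\emph{Models of quadric surface bundles},
arXiv:2112.05081.

\bibitem{PR}
G. Pappas and M. Rapoport,
\emph{Local models in the ramified case I. The EL-case},
arXiv:math/0006222.

\bibitem{sarkisov}
V. G. Sarkisov,
\emph{On conic bundle structures},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 371--408.

\end{thebibliography}

\end{document}
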